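# Interferometry of a hot nanoparticle far below the Talbot time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A near-field interferometer runs for about a Talbot time, which is proportional to the particle mass. Proposals that shorten the flight need a nanometre- or picometre-sized source instead. Here we show that neither is necessary. A periodic optical lens and two echo pulses, added to a single phase grating, produce coarse fringes whose contrast reveals whether the grating recoil is quantized. We derive the signal with an explicit error bound that includes photon scattering. The quantum visibility can approach its maximum while the classical one vanishes, however hot the source is. Up to logarithms, the time required is the Talbot time multiplied by the number of photons scattered per radian of lens phase. We prove that no standing-wave sequence is faster at sub-wavelength path separations. A leading-order design separates the paths of a 10⁸ amu particle, released at 2 K, by 230 nm in a 40 cm drop.

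## Introduction

The heaviest objects brought to interference so far are metal clusters of about 1.7×10⁵ amu [1]. Bateman, Nimmrichter, Hornberger and Ulbricht [2] proposed to reach 10⁶ amu by dropping a silicon sphere from a 10 nm wide source through one pulsed phase grating of period $d$. Their flight of 286 ms spans several Talbot times $t_T=md^2/h$, and this time sets their mass limit.

Later proposals go to higher masses. The same geometry could reach 10⁹ amu in space [3]. On Earth, fringes are predicted for 10⁸ amu at $t_T/20$, with a 1 mK source less than 1 nm wide and 10 nm detection [4]. Starting near the ground state, a cubic pulse could delocalize 6×10⁸ amu over 6.6 nm [5], and electron diffraction could delocalize 2×10⁹ amu over 0.2 nm [6]. The patterns that first appear at short times have recently been classified, and their fringes must exceed both the thermal blur and the detector resolution [7].

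The single-kick schemes share one constraint. Paths that separate by $\ell$ in a time $t$ differ in wave number by $m\ell/\hbar t$. They interfere only if the source width satisfies

$$\sigma_x\lesssim \hbar t/m\ell . \tag{1}$$

Ways around (1) are known. They use an embedded qubit [8], or an initially almost pure state amplified in a potential that is controlled across the whole wave packet [9].

Here we remove both the Talbot time and constraint (1) for a thermal particle with no internal control, using only periodic light pulses. We also determine the time scale that replaces $t_T$.

The ingredients have precedents: grating echoes [10], three-phase-grating moiré interferometers [11], echo-enabled harmonic generation [12], amplification by reversed squeezing [13], and the synthesis of optical potentials from several modes [14]. Instantaneous trade-offs between optical force and decoherence are derived in Ref. [15]. What is new is the sequence below, its error bound, and a matching limit for whole pulse sequences.

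## Results

### Proposed experiment

A particle is released from a thermal state with widths $\sigma_x$ and $\sigma_p$. It then passes through four stages.

1. At time $\tau$, a strong retro-reflected *echo pulse* imprints the phase $\phi_E\cos^2[g(x-x_0)/2]$.
2. At time $\tau+t$, a *lens array* of period $L=2\pi/G$ is flashed on, together with a weak grating of period $d$ and phase amplitude $\phi_0$.
3. At time $\tau+2t$, a second echo pulse imprints $\phi_E\cos^2[g(x+x_0)/2]$.
4. At time $T=2(t+\tau)$, the position is measured.

We take $\tau\ll t$ and $g=pG$ with integer $p$. The offset $x_0$ and the position of the weak grating are independent and uniformly random in each run.

The lens array consists of $M$ standing waves with periods $L/r$, $r=1,\dots,M$. They are made from light of wavelength $\lambda=2\pi/K=2L/M$ by crossing beams at different angles, and are applied in immediate succession. Their total phase is even in $x$ and satisfies

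$$\phi_L''(x)=-\kappa\left[1-c_M\sin^{2M}(\pi x/L)\right],\qquad \kappa=\frac{2m}{\hbar t},\qquad c_M=4^M\Big/\binom{2M}{M}. \tag{2}$$

Each cell is therefore a parabolic lens, except near its edges.

A cell images the position at the first echo pulse onto its mirror image at the second. The two echo kicks then cancel, whatever the thermal velocity, and the particle lands on a comb of period $2L$. A recoil from the weak grating spoils this cancellation, and the second echo pulse amplifies the mismatch. Classically, almost every particle recoils and the comb is washed out. In quantum theory the recoil is exactly zero with probability $J_0^2(\phi_0/2)$, and that part of the comb survives.

### Theoretical model

We use the model of Ref. [2]: motion along $x$, a point dipole, and instantaneous pulses that are uniform over the cloud. The state is described by

$$\chi(s,k)=\int dx\,e^{-ikx}\langle x+s/2|\rho|x-s/2\rangle ,$$

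where $s$ is the path separation. Initially $\chi=\exp(-\sigma_x^2k^2/2-\sigma_p^2s^2/2\hbar^2)$. In free flight, $s$ advances at the velocity $\hbar k/m$.

A pulse with mode function $u(x)$ and peak phase $\phi$ multiplies the density matrix by $e^{\Phi(x,s)}$, where

$$\Phi=\phi\left\{i(u_+^2-u_-^2)-(\eta+\beta)(u_+-u_-)^2-2\eta\,u_+u_-[1-F(Ks)]\right\}. \tag{3}$$

Here $u_\pm=u(x\pm s/2)$, $K$ is the optical wave number of that pulse, and $F(b)=\frac38\int_{-1}^1(1+v^2)\cos(bv)\,dv$. At an antinode the particle scatters $2\eta\phi$ photons and absorbs $2\beta\phi$. For a transparent sphere of radius $R$ and permittivity $\epsilon$,

$$\eta=\tfrac23(KR)^3\xi,\qquad \xi=\frac{\epsilon-1}{\epsilon+2}.$$

Subscripts $E$ and $G$ mark the values for the echo and grating light, and plain $\eta,\beta$ refer to the lens. As in Ref. [2], the classical prediction follows by replacing $u_+^2-u_-^2$ with $s\,\partial_xu^2$.

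The sinusoidal visibility at the wave number $k_j=jG/2$ is $\mathcal V_j=2\langle\cos k_jx\rangle\le2$. We abbreviate

$$a_E=\frac{\hbar gk_j\tau}{2m},\quad z=\phi_Ea_E,\quad \Delta=\frac{\hbar gt}{m},\quad \bar s=\frac{\hbar k_j(t+\tau)}{m},\quad \ell=z\Delta .$$

Paths scattered into order $n$ by the echo pulses cross the lens at the separation $s_n=\bar s+n\Delta$. The populated orders extend to $|n|\approx z$, so $\ell$ is the largest separation. It is set by the echo strength and not by the source.

Let $W=\sigma_p(t+\tau)/m$ be the thermal spread at the lens. For $GW\ge2$ the Supplementary Methods give

$$\tfrac12\mathcal V_j=e^{-\sigma_x^2k_j^2/2}\sum_nA_n^2\,\Lambda(s_n)\,B(s_n), \tag{4}$$

up to a remainder smaller than $3e^{-G^2W^2/2}$. The $A_n$ are the Fourier coefficients of an echo pulse, and $B$ is the zeroth coefficient of the weak grating. The lens efficiency is

$$\Lambda(s)=\frac1L\int_{-L/2}^{L/2}dx\,\exp\!\left[i\Psi(x,s)-2ik_jx\tau/t-D_L(x,s)\right]. \tag{5}$$

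Here $\Psi$ is the aberration phase and $D_L=-\mathrm{Re}\,\Phi_L\ge0$ is the damping caused by the lens light.

**Result 1.** *Assume $GW\ge2$, $\sqrt2\,\bar s\le\ell\le L/2$, $a_E\le1$ and $\eta_E+\beta_E\le1/2$. For every $0<\delta<1/2$, both theories satisfy*

$$\left|\tfrac12\mathcal V_j-e^{-\sigma_x^2k_j^2/2}S\right|\le\varepsilon, \tag{6}$$

*where*

$$S_{\rm qu}=\sum_lJ_l^2\!\left(\frac{\phi_0}{2}\right)J_0\!\left(\frac{2\pi l\ell}{d}\right),\qquad S_{\rm cl}=J_0^2\!\left(\frac{\pi\phi_0\ell}{2d}\right), \tag{7}$$

$$\begin{aligned}\varepsilon={}&4\delta+\kappa\ell L\sqrt M\,e^{-\pi^2M\delta^2}+\frac{2\ell}{L}+\frac{k_jL\tau}{t}+\kappa\ell^2\left(2\eta M^2+\beta\sqrt M\right)\\&+2\phi_0(\eta_G+\beta_G)+\frac{\phi_0^2(3\bar s^2+\ell\Delta)}{d^2}+3e^{-G^2W^2/2}.\end{aligned} \tag{8}$$

Neither the mass nor the time appears in (7). The classical signal vanishes at the first zero of $J_0$, where $\phi_0\ell=1.531\,d$. The quantum signal obeys

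$$S_{\rm qu}\ge2J_0^2(\phi_0/2)-1\ge1-\phi_0^2/4 .$$

Small $\phi_0$ thus drives the ideal visibilities to 2 and 0. Already $\phi_0=1.743$ and $\ell=0.879\,d$ give $2S_{\rm qu}=1.34$. The single sinusoidal grating of Ref. [2] cannot exceed $2\max|J_1|=1.16$ at any flight time.

For $t\ll t_T$, every term of (8) can be made of the order of a given small $\delta$.

- The second term requires $M\sim\delta^{-2}\ln(\kappa\ell L/\delta)$, which is only logarithmic in the mass.
- The third and fourth terms require $L\ge\ell/\delta$ and, for $j=1$, $\tau\le\delta t$.
- The sixth term is small for any good phase grating.
- For $g,k_j\le2\pi/d$, the lengths $\Delta$ and $\bar s$ are at most of order $d\,t/t_T$. This makes the seventh term small.
- The last term is the only one containing the temperature, and it decreases as the source gets hotter.

The fringe period $2L/j$ can be chosen much larger than both the source and the detector resolution. For a transparent particle, the remaining term of (8) requires

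$$t\;\ge\;\frac{4M^2}{\delta}\,\frac{\eta m\ell^2}{\hbar}\;=\;\frac{8\pi M^2}{\delta}\left(\frac{\ell}{d}\right)^2\eta\,t_T . \tag{9}$$

Since $\eta\propto m/\lambda^3$, a given $t$ and $\ell$ can be maintained at growing mass by taking $\lambda\propto m^{2/3}$, up to logarithms. The duration of the fall no longer limits the mass.

### Accounting for decoherence

An environmental process multiplies each term of (4) by the factor $\exp\{-\Gamma T[1-f(s_n)]\}$ of Ref. [2], up to corrections from the short intervals $\tau$. Decoherence by the pulses themselves is already contained in (8). We now show that its scaling cannot be improved by a more elaborate sequence.

Consider any finite sequence of standing-wave pulses of wavelength $\lambda$ and total duration $T$. The periods are integer fractions of a common length $L$ and are at least $\lambda/2$. The number, strengths, positions and times of the pulses are arbitrary. Randomly positioned gratings of other wavelengths and environmental decoherence may be added. For a hot source, $\sigma_p\to\infty$, each Fourier amplitude of the final density is a sum over closed paths, for which $s=0$ at release and at detection.

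**Result 2.** *Let $\eta+\beta\le1/2$ and $\ell\le\ell'\le1/K$. Take the closed paths whose separation never exceeds $\ell'$ and is at least $\ell$ at a given instant. Their total contribution $C$ to any Fourier amplitude obeys*

$$|C|\le2\left(1+\frac{L}{2\sqrt\pi\,\sigma_x}\right)^{1/2}\exp\left[-\frac45\left(1-\frac{K^2\ell'^2}{4}\right)\frac{\eta m\ell^2}{\hbar T}\right]. \tag{10}$$

A signal of order one from such paths therefore needs $T\gtrsim\eta m\ell^2/\hbar$, up to the logarithm of the prefactor.

Our sequence belongs to this class if $p=M$. For $K\ell\le1/2$, a finite part of its signal is carried by separations between $\ell/2$ and $1/K$. Equations (9) and (10) then agree up to logarithms at fixed accuracy. The constant also has a simple meaning. For $M=1$, $K\ell\ll1$ and $\tau\ll t$, paths through the centre of a cell are damped by the exponent $\frac45\eta m\ell^2/\hbar T$.

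### Experimental constraints

The bound (8) is useful only for large $M$, but a few harmonics already give a clear signal. The following design keeps the source widths and the fall time of Ref. [2] at a hundred times the mass.

| Element | Parameters |
|---|---|
| Particle | Silicon, 10⁸ amu, $R=25.7$ nm |
| Source | 200 kHz trap at 2 K; $\sigma_x=10$ nm, $\sigma_p/m=1.3$ cm/s |
| Timing | $\tau=3$ ms, $t=140$ ms; $t_T=17.7$ s |
| Grating | 532 nm light, $d=266$ nm, $\phi_0=1.743$ |
| Lens | $\lambda=3.90$ µm, $M=3$, $L=22d$ |
| Echo pulses | 1064 nm light, $p=11$, $\phi_E=1.7\times10^6$ (160 J/m²) |
| Signal | $j=22$, period 532 nm, $\ell=234$ nm |

A leading-order evaluation of (4) gives $\mathcal V_{\rm qu}\gtrsim0.18$ and $\mathcal V_{\rm cl}\lesssim0.06$ (Supplementary Note). These two numbers are estimates and are not covered by (8). Residual gas at 10⁻¹¹ mbar and room-temperature radiation leave roughly 60% of the signal, so about 10⁴ runs would separate the predictions by five standard deviations.

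No imaging is needed. A further pulse of the echo laser at time $T$ scatters about $6\times10^3\cos^2(k_jx/2)$ photons and measures $\cos k_jx$ directly.

The price is precision.

- An acceleration $a$ shifts the phase by $ma\ell t/\hbar$. Fluctuations, including the Coriolis term, must stay below about $2\times10^{-8}$ m/s². The light patterns must be stable and flat to about 0.2 nm. Any single-loop interferometer with the same $m$, $\ell$ and $t$ has this acceleration sensitivity.
- The lens phase must be correct to about $3\times10^{-4}$, at any source temperature. This constrains both the fluence and the anisotropy of a rotating particle.
- The echo pulses must agree to about $2\times10^{-3}$, and the two intervals $t$ to about 30 ns.

## Discussion

For a hot source and sub-wavelength path separations, the minimal duration of a standing-wave interferometer is $\eta m\ell^2/\hbar$, up to logarithms. The Talbot time plays no role, and the source and detector need not become sharper as the mass grows. In the example, $\eta=3.7\times10^{-5}$ and the source holds $2\times10^5$ phonons. The source is 27 times wider than (1) allows, and the fringes are coarser than those of Ref. [2].

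Continuous spontaneous localization with $r_c=100$ nm would damp the outermost paths by the exponent $(9\times10^{14}\,{\rm s})\,\lambda_{\rm CSL}$. The design would probe rates of a few $10^{-15}$ Hz, compared with $1.4\times10^{-11}$ Hz in Ref. [2].

Results 1 and 2 hold within the model (3). Result 2 does not cover separations above $\lambda/2\pi$, cavities, nonclassical light or non-optical potentials. We do not claim that the tolerances listed above have been achieved together.

## Supplementary Note: Evaluation of the example

Here $\kappa=2.25\times10^{16}\,{\rm m^{-2}}$, $z=223$ and $N=\kappa\ell/G=4.9\times10^3$. For large $z$, the weights $A_n^2\approx J_n^2(z)$ distribute the separation as $s=\ell\cos\alpha$ with uniform $\alpha$.

With $\theta=Gx$, the leading aberration is $\Psi=(s/\ell)N\theta^7/140$. The lens phases are $\phi_{1,2,3}=(58.5,\,5.85,\,0.43)\times10^3$. Neglecting absorption at 3.9 µm, the damping at the cell centre is

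$$D_L=\eta s^2\left[\tfrac25K^2(\phi_1+\phi_3)+G^2\phi_2\right]=0.137\,s^2/\ell^2 .$$

Using $\int_0^\infty\cos\theta^7d\theta=\Gamma(8/7)\cos(\pi/14)$ in (5), we find

$$\Lambda(s)\approx0.175\,|\ell/s|^{1/7}e^{-0.137s^2/\ell^2},\qquad \Lambda(\ell)\approx0.152 .$$

The quantum aberration carries an extra factor of about $1+7(Gs/2\theta)^2$, which lowers $\Lambda(\ell)$ by 5%. The term in $\tau/t$ cancels between $\pm s$ to first order and costs 1% at second order. The weak grating, with $\eta_G=0.016$ and $\beta_G\approx0.004$, costs at most 5%. The source factor is 0.993.

In quantum theory $B>0$ throughout, so we may replace $\Lambda$ by its smallest value:

$$\mathcal V_{\rm qu}\gtrsim2\times0.993\times0.95\times0.143\times0.668=0.18 .$$

Classically $\langle B\rangle=0$ and $|B|\le1$. With $\langle|\cos\alpha|^{-1/7}\rangle=1.11$ we have $\langle\Lambda\rangle\approx0.183$, and hence

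$$\mathcal V_{\rm cl}\lesssim2\left[\langle\Lambda\rangle-\Lambda(\ell)\right]=0.06 .$$

For collisions with nitrogen we assume a cross section of $10^{-14}$ m², five times the geometric one. The decoherence exponent at 10⁻¹¹ mbar is then 0.33.

For radiation we take particle and walls at 300 K, with thermal wave number $k_{\rm th}=1.31\times10^5\,{\rm m^{-1}}$, and assume a spectral average ${\rm Im}\,\xi=2\times10^{-5}$. The rates of Ref. [2] give the localization constants

$$\tfrac{16\pi^5}{189}cR^3k_{\rm th}^6\,{\rm Im}\,\xi=1.3\times10^{13}\,{\rm m^{-2}s^{-1}},\qquad \tfrac{8\cdot8!\,\zeta(9)}{9\pi}cR^6k_{\rm th}^9|\xi|^2=7\times10^{12}\,{\rm m^{-2}s^{-1}} .$$

The first applies to absorption and to emission, and the second to scattering. Their sum, multiplied by $\ell^2T/3$, gives an exponent of 0.18.

## Supplementary Methods

### Pulse transformation

Take $u=\cos[g(x-x_0)/2]$ and put $\theta=g(x-x_0)$ and $a=gs/2$. Equation (3) becomes

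$$\Phi/\phi=-i\sin a\sin\theta-P+Q\cos\theta, \tag{S1}$$

where

$$P-Q=\eta(1-F)(1+\cos a),\qquad P+Q=[\eta(1+F)+2\beta](1-\cos a).$$

Both combinations are nonnegative, so $|e^\Phi|\le1$. Writing $e^\Phi=\sum_nE_n(s)e^{ingx}$, the pulse acts as

$$\chi(s,k)\to\sum_nE_n(s)\,\chi(s,k-ng),\qquad \sum_n|E_n|^2\le1 .$$

The second and fourth moments of the weight that defines $F$ are $2/5$ and $9/35$. Therefore

$$\frac{b^2}{5}-\frac{3b^4}{280}\le1-F(b)\le\frac{b^2}{5}. \tag{S2}$$

Together with $|u_+-u_-|\le|a|$, this gives

$$0\le-{\rm Re}\,\Phi\le\phi\left[(\eta+\beta)a^2+\tfrac25\eta K^2s^2\right]. \tag{S3}$$

### The echo signal

Averaging over the position of the weak grating leaves only its zeroth coefficient $B(s)$. Echo orders $n$ and $n'$ carry the factor $e^{i(n'-n)gx_0}$, so averaging over $x_0$ enforces $n'=n$.

We trace $\chi(0,-k_j)$ backwards in time. The separation is $\hbar k_j\tau/m$ at the second echo pulse and $s_n$ at the lens. The lens changes $k$ by a multiple of $G$, and $2k_j$ and $g$ are multiples of $G$. The initial wave number is therefore $k_j+\mu G$ with integer $\mu$.

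The separation at the first echo pulse is then $\hbar(k_j\tau-\mu Gt)/m$, and at release it is $-\hbar\mu G(t+\tau)/m$. Neither depends on $n$. By the Cauchy–Schwarz inequality, the sum over $n$ at fixed $\mu$ is at most $e^{-\mu^2G^2W^2/2}$. For $GW\ge2$, the terms with $\mu\ne0$ total less than $3e^{-G^2W^2/2}$.

For $\mu=0$, both echo pulses act at the same separation, with $a=a_E$, and contribute $A_n^2$. The lens must transfer the wave number $-2(k_j+ng)$. Write

$$\phi_L(x)=\phi_L(0)-\kappa x^2/2+\psi(x),\qquad \Psi=\psi(x+s/2)-\psi(x-s/2),$$

with $\Psi=s\psi'(x)$ in the classical case. Since $\kappa s_n=2(k_j+ng)+2k_j\tau/t$, the required Fourier coefficient is (5). This proves (4).

### The lens array

Let $w_r=\binom{2M}{M-r}\big/\binom{2M}{M}\le1$. The binomial theorem gives

$$c_M\sin^{2M}(\theta/2)=1+2\sum_{r=1}^M(-1)^rw_r\cos r\theta .$$

Equation (2) is thus realized by the modes $\cos(rGx/2)$ for odd $r$ and $\sin(rGx/2)$ for even $r$, with phases $\phi_r=4\kappa w_r/(rG)^2$. The light is polarized normal to the plane of the beams. The component of the wave vector that two crossed beams share does not affect the motion along $x$.

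The standard bound $c_M\le2\sqrt M$ implies $\sum_rw_r=(c_M-1)/2\le\sqrt M$. Summing (S3) over $r$ with $K=MG/2$ yields

$$D_L\le\kappa s^2\left[(\eta+\beta)\sqrt M+\tfrac{\pi^2}{15}\eta M^2\right]\le\kappa s^2\left(2\eta M^2+\beta\sqrt M\right).$$

On $|x|\le L(\frac12-\delta)$ we have $\sin^{2M}(\pi x/L)\le\cos^{2M}\pi\delta\le e^{-\pi^2M\delta^2}$. Integrating $\psi''$ from zero gives

$$|\psi'|\le\kappa L\sqrt M\,e^{-\pi^2M\delta^2}$$

on that interval. In both theories $|\Psi|$ is at most $|s|$ times this bound, except on a fraction $2\delta+|s|/L$ of the cell.

On the exceptional part, the integrand of (5) differs from one by at most 2. Elsewhere we use $|e^{i\Theta-D}-1|\le|\Theta|+D$. For all $s$ we obtain

$$|\Lambda-1|\le4\delta+\frac{2|s|}{L}+\kappa|s|L\sqrt M\,e^{-\pi^2M\delta^2}+\frac{k_jL\tau}{2t}+\kappa s^2\left(2\eta M^2+\beta\sqrt M\right). \tag{S4}$$

### Proof of Result 1

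All factors in (4) have modulus at most one, so we can replace them by their ideal values one at a time.

*Echo pulses.* Their wave number is $K=g/2$. By (S1) and (S3),

$$\left|e^{\Phi}-e^{-iz\sin\theta}\right|\le za_E\left(a_E/6+\tfrac75\eta_E+\beta_E\right)\le za_E .$$

Parseval's theorem and the Cauchy–Schwarz inequality give

$$\sum_n\left|A_n^2-J_n^2(z)\right|\le2za_E=\frac{k_j\ell\tau}{t}\le\frac{k_jL\tau}{2t}.$$

*Lens.* The weights $J_n^2(z)$ sum to one, with mean zero and variance $z^2/2$. Hence $\langle s_n^2\rangle=\bar s^2+\ell^2/2\le\ell^2$ and $\langle|s_n|\rangle\le\ell$. The average of (S4) is at most its value at $s=\ell$.

*Weak grating.* Dropping its damping changes $B$ by at most $\phi_0P\le2\phi_0(\eta_G+\beta_G)$. What remains is $J_0[\phi_0\sin(\pi s/d)]$ in quantum theory and $J_0(\pi\phi_0s/d)$ in classical theory.

We now use the addition theorem [16],

$$\sum_nJ_n^2(y)\,e^{in\vartheta}=J_0[2y\sin(\vartheta/2)] .$$

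It shows that both grating factors have the form $\langle e^{2\pi ils/d}\rangle_l$. In quantum theory $l$ is an integer with probability $J_l^2(\phi_0/2)$. Classically $l=(\phi_0/2)\sin\alpha$ with uniform $\alpha$. Both distributions are symmetric and have $\langle l^2\rangle=\phi_0^2/8$.

Applying the addition theorem to the sum over $n$ gives

$$\sum_nJ_n^2(z)B(s_n)=\left\langle\cos\frac{2\pi l\bar s}{d}\;J_0\!\left(2z\sin\frac{\pi l\Delta}{d}\right)\right\rangle_l .$$

We have $1-\cos y\le y^2/2$, $|y-\sin y|\le y^2/3$ and $|J_0'|\le1$. The right-hand side therefore differs from $\langle J_0(2\pi l\ell/d)\rangle_l$ by at most

$$\frac{\pi^2\phi_0^2}{8d^2}\left(2\bar s^2+\tfrac23\ell\Delta\right)\le\frac{\phi_0^2(3\bar s^2+\ell\Delta)}{d^2}.$$

The quantum average is $S_{\rm qu}$. The classical average is $S_{\rm cl}$, by Neumann's integral $\langle J_0(2y\sin\alpha)\rangle_\alpha=J_0^2(y)$ [16]. Adding the errors gives (8). ∎

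### Proof of Result 2

We weight each component of $\chi$ by $e^{-\gamma ks}$, where

$$\gamma=\frac{\eta}{5}\left(1-\frac{K^2\ell'^2}{4}\right).$$

Mixed weights of this kind are familiar from the theory of hypocoercivity [17]. The weight equals one at both ends of a closed path, so it leaves $C$ unchanged.

*Every pulse is a contraction.* The weighted coefficients $E_ne^{-\gamma ngs}$ are the Fourier coefficients of $e^{\Phi(x+i\gamma s,s)}$. At fixed $s$, the pulse is therefore a contraction on square-summable sequences in $k$, provided that ${\rm Re}\,\Phi(x+i\gamma s,s)\le0$ for all real $x$.

By symmetry take $s>0$. Put $b=Ks$ and $y=2\gamma a$, so that $0<a\le b\le K\ell'\le1$. Equation (S1) gives

$${\rm Re}\,\Phi/\phi=-P+(Q+X)\cos\theta,\qquad X=\sin a\,\sinh y\left[1+\frac{Q\tanh(y/2)}{\sin a}\right].$$

Since $P+Q\ge0$, it suffices to show that $0\le X\le P-Q$.

From $Q=(\eta+\beta)(1-\cos a)-\eta(1-F)$ we have $|Q|\le b^2/4$. Because $\gamma\le0.1$, we also have $\tanh(y/2)/\sin a\le0.12$ and $\sinh y\le y(1+0.008b^2)$. Thus

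$$0\le X\le2\gamma a\sin a\,(1+0.04b^2).$$

On the other hand, $P-Q=\eta(1-F)\sin a\cot(a/2)$. Using (S2), $\cot(a/2)\ge(2/a)(1-a^2/10)$ and $b\ge a$, we find

$$P-Q\ge\tfrac25\eta\,a\sin a\,(1-0.16b^2).$$

The claim follows from

$$\left(1-K^2\ell'^2/4\right)(1+0.04b^2)\le1-0.21K^2\ell'^2\le1-0.16b^2 .$$

*Free flight damps the weighted amplitude.* A flight of duration $t'$ at the relative velocity $v=\hbar k/m$ permutes the pairs $(s,k)$. It multiplies the weighted amplitude by $\exp(-\gamma mv^2t'/\hbar)$.

Let $t_*$ be the given instant, and consider the paths with $s(t_*)\ge\ell$. Set $v_0=\ell/t_*$ before that instant and $v_0=-\ell/(T-t_*)$ after it. Decompose

$$v^2=(v-v_0)^2+(2vv_0-v_0^2).$$

The first term produces diagonal factors of modulus at most one. Along any closed path, the second integrates to

$$\left[2\ell s(t_*)-\ell^2\right]\left(\frac1{t_*}+\frac1{T-t_*}\right)\ge\frac{4\ell^2}{T}.$$

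This depends only on $s(t_*)$. It can be inserted at $t_*$ as one diagonal operator, of norm at most $\exp(-4\gamma m\ell^2/\hbar T)$.

*Assembling the bound.* The restrictions on $s$ are projections. Randomly positioned gratings and environmental decoherence are diagonal factors of modulus at most one. The sum over paths is therefore a matrix element of a product of contractions and the damping operator above.

The final vector is a single component of unit norm. The initial vector has the entries $e^{-\sigma_x^2k^2/2}$ at $s=0$, on a lattice of spacing $G$. Its squared norm is at most $1+\sqrt\pi/G\sigma_x$. The paths with $s(t_*)\le-\ell$ obey the same bound, which supplies the factor 2 in (10). ∎
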